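\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\cI{\mathcal{I}}
\def\cZ{\mathcal{Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{On some questions of Moreira and Versteegen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moreira and Versteegen left open whether a syndetic set must contain an infinite sumset whose summands reach a prescribed size at infinitely many common scales, and suggested a threshold near $\log N$. We prove that for sumsets $B+C$ the threshold is exactly of order $\log N$, and that for the configuration $B\oplus B+t$ no rate can be prescribed at all. We also find the densities above which a rate can be prescribed for $B+C$: they are $1/2$ for upper density and $1/3$ for upper logarithmic density. Positive natural density is not enough.
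\end{abstract}

\section{Introduction}\label{s:intro}

In \cite[Question 4.9]{KMRR25}, Kra, Moreira, Richter and Robertson asked whether the summands in the Erd\H{o}s sumset theorem can be made to grow at a prescribed rate. That theorem, due to Moreira, Richter and Robertson \cite{MRR19} (see also \cite{H19}), says that every set $A\subset\N$ of positive upper density contains $B+C$ for some infinite $B,C\subset \N$. It was strengthened in \cite{KMRR24}, where $A$ is shown to contain a translate of $B\oplus B:=\{b+b':b,b'\in B,\ b\neq b'\}$ with $B$ infinite. To measure growth, write
\[ m_{B,C}(N):=\min\big(|B\cap[N]|,|C\cap[N]|\big),\qquad \gr(B,C):=\limsup_{N\to\infty}\frac{m_{B,C}(N)}{\log N}, \]
and call a function $H:\N\to(0,\infty)$ a \emph{rate} if $H(N)\to\infty$.

Moreira and Versteegen \cite{MV26} studied this question in detail. There is no rate for which one can guarantee $m_{B,C}(N)\ge H(N)$ for all large $N$, even if $A$ is syndetic, that is, has bounded gaps \cite[Theorem 1.3]{MV26}. One therefore asks for this inequality only for infinitely many $N$. Positive upper density still does not suffice \cite[Theorem 1.5]{MV26}, and the following questions remained open.
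\begin{enumerate}
\item What happens for syndetic sets? There are syndetic sets in which every sumset has $m_{B,C}(N)=O(\log^2N)$ \cite[Theorem 1.8]{MV26}, and a threshold near $\log N$ is suggested in \cite[Section 1]{MV26}. As far as we know, no rate had been shown to be attainable.
\item The examples of positive upper density can have density close to $1/2$. Is $1/2$ optimal, and are there examples of positive lower density \cite[Remark 4.1]{MV26}?
\item If $H(N)=o(\log N)$, then for every syndetic $A$ there is a set $B$, with $|B\cap[N]|\gg H(N)$ infinitely often, such that $B\oplus B$ lies in the union of two translates of $A$ \cite[Theorem 1.9]{MV26}. Is one translate enough \cite[Section 8]{MV26}?
\end{enumerate}

We answer all three. Our main result concerns the first.

\begin{thm}\label{t:main}
Let $r\ge2$ and $\N=A_1\cup\dots\cup A_r$. Then some $A_i$ contains a sumset $B+C$ with
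\[\gr(B,C)\ge\frac1{\log r}.\]
In particular, so does every set which meets every interval of $r$ consecutive positive integers.
\end{thm}

This is best possible up to an absolute constant factor, and the order $\log N$ cannot be improved even for sets containing one of $2n,2n+1$ for every $n$; see Proposition \ref{p:sharp}. The next two theorems deal with the other questions.

\begin{thm}\label{t:density}
\begin{enumerate}
\item[(i)] If $A\subset\N$ has upper density greater than $1/2$, or upper logarithmic density greater than $1/3$, then $A$ contains a sumset $B+C$ with $\gr(B,C)>0$.
\item[(ii)] For every rate $H$ there are sets of upper density $1/2$, of upper logarithmic density $1/3$, and of natural density $1/6$, in each of which every sumset $B+C$ has $m_{B,C}(N)<H(N)$ for all large $N$.
\end{enumerate}
\end{thm}

It follows that the thresholds for natural and for lower density lie in $[1/6,1/3]$. We do not determine them.

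\begin{thm}\label{t:sym}
For every rate $H$ there is a syndetic set $A$ such that, whenever $B\subset\N$, $t\in\Z$ and $B\oplus B+t\subset A$, we have $|B\cap[N]|<H(N)$ for all large $N$.
\end{thm}

For the positive results we build $B$ and $C$ in finite blocks, one pair of blocks at each of a sequence of scales. Sums within a scale and sums across scales are described by two different kernels on a Loeb space, and we must make these kernels positive at the same points. After each frequency is twisted by its own character, the cross-scale kernel is described by translation-invariant functions, and the problem becomes one of counting Schur triples. This reduction is Theorem \ref{t:crit}, which is proved in Section \ref{s:crit} and applied in Section \ref{s:pos}. Loeb measure was first applied to the sumset problem in \cite{DGJLLM15}, and the splitting into almost periodic and weakly mixing parts is central to \cite{MRR19,H19}. We treat kernels and Fourier analysis on ultraproducts as in \cite{ES12,S18}.

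The examples are in Section \ref{s:neg}. Those for Theorem \ref{t:density} combine the obstruction of \cite[Theorem 1.5]{MV26} with Erd\H{o}s's sum-free sets \cite{E65}, taken at a slowly vanishing frequency. Theorem \ref{t:sym} is an arithmetic counterpart of a result of Erd\H{o}s and Galvin \cite{EG91}, that in edge-colourings of the complete graph on $\N$ a rate can be prescribed for cliques with two colours but not for cliques with one. Its proof uses Hindman's device \cite{Hi79} of separating $x$ from $2x$ by size.

\subsection{Notation, conventions}\label{ss:not}

We write $\N=\{1,2,\dots\}$, $[N]=\{1,\dots,N\}$, $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\Z$. The upper logarithmic density of $A$ is $\limsup_N(\log N)^{-1}\sum_{n\in A\cap[N]}1/n$.

Let $\omega$ be a non-principal ultrafilter on $\N$, and let $\Omega=\prod_{N\to\omega}[N]$ with its Loeb probability measure $\mu$. An \emph{internal set} $P\subset\Omega$ is given by a sequence of sets $P_N\subset[N]$, and $\mu(P)=\lim_{N\to\omega}|P_N|/N$. We identify $A\subset\N$ with the internal set given by $A\cap[N]$. Every measurable set differs from an internal set by a null set, and every bounded measurable function is almost everywhere an ultralimit of uniformly bounded functions on $[N]$. The Loeb measure $\mu_2$ on $\Omega^2=\prod_{N\to\omega}[N]^2$ extends $\mu\times\mu$ to a larger $\sigma$-algebra; we say \emph{product measurable} when we mean the smaller one. See \cite{ES12} for these facts.

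The map $T:n\mapsto n+1 \pmod N$ preserves $\mu$. We write $Tf=f\circ T$, and $\cI$ for the $\sigma$-algebra of sets invariant up to null sets. For a real sequence $\xi=(\xi_N)$ put $e_\xi(n)=\lim_{N\to\omega}e(\xi_Nn_N)$; constant sequences give functions $e_\theta$ for $\theta\in\T$. The closed linear span of all the $e_\xi$ is $L^2(\cZ)$, where $\cZ$ is the $\sigma$-algebra that they generate. Finally, let $\Delta\subset\Omega^2$ be given by $b+c\le N$, and for $f,g,h\in L^\infty(\Omega)$ let
\[\Lambda(f,g,h):=\int_\Delta f(b)g(c)h(b+c)\,d\mu_2(b,c)\]
be the weighted count of Schur triples. Each of $b$, $c$ and $b+c$ pushes $\mu_2|_\Delta$ to a measure bounded by $\mu$, so $\Lambda$ is well defined, and is continuous in each argument for the $L^1$ norm. For a set $E$ we abbreviate $\Lambda(1_E,1_E,1_E)$ to $\Lambda(E)$.

\section{A criterion in terms of Schur triples}\label{s:crit}

In this section $\omega$ is arbitrary. For $f\in L^2(\Omega)$ and $\theta\in\T$ put
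\[f_\theta:=\E(f\overline{e_\theta}\mid\cI).\]
Then $e_\theta f_\theta$ is the orthogonal projection of $f$ to the eigenspace of $T$ with eigenvalue $e(\theta)$, and so $\sum_\theta\|f_\theta\|_2^2\le\|f\|_2^2$. Let $K$ be the Bohr compactification of $\Z$, that is, the group of all characters $z$ of the discrete group $\T$. We give it the $\sigma$-algebra generated by the maps $z\mapsto z(\theta)$ and its Haar probability measure $dz$. Define
\[\Phi_f(z,n):=\sum_{\theta\in\T}z(\theta)f_\theta(n)\in L^2(K\times\Omega),\qquad \Phi_f^z:=\Phi_f(z,\cdot).\]
For almost every $z$ the function $\Phi^z_f$ is $T$-invariant. One may think of $\Phi_f(\cdot,n)$ as the almost periodic function which describes $f$ near $n$. For example, if $f$ is the indicator function of the odd numbers then $\Phi_f^z$ is identically $1$ for half of all $z$, and identically $0$ for the rest. We will see that $\Phi_f$ is bounded when $f$ is, so that we may define
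\[S(f,g,h):=\int_K\Lambda(\Phi_f^z,\Phi_g^z,\Phi_h^z)\,dz\qquad(f,g,h\in L^\infty(\Omega)).\]

\begin{thm}\label{t:crit}
Let $A\subset\N$ and $0<\eta<1$. Let $F=\E(1_A\mid\cZ)$, and let $f$ be the indicator function of $\{F\ge\eta\}$. If $S(f,f,f)>0$, then $A$ contains a sumset $B+C$ with $\gr(B,C)\ge1/\log(1/\eta)$.
\end{thm}

There are three kinds of sum $b+c$ to be placed in $A$:
\begin{enumerate}
\item those with $b$ and $c$ at the same scale, which are governed by $F(b+c)$;
\item those with $b$ at a much smaller scale than $c$;
\item those with $c$ at a much smaller scale than $b$.
\end{enumerate}
The last two kinds are governed by $W_{1_A}(b,c)$ and $W_{1_A}(c,b)$, where for $g\in L^2(\Omega)$ we set
\[W_g(b,c):=\sum_{\theta\in\T}e_\theta(b)e_\theta(c)g_\theta(c)\in L^2(\mu\times\mu).\]
The first lemma makes this precise.

\begin{lemma}\label{l:cross}
Let $g\in L^2(\Omega)$ and let $P$ be an internal set. Then, in the norm of $L^2(\Omega)$,
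\begin{equation}\label{e:cross}
\lim_{N\to\omega}\frac1N\sum_{n\in P_N}T^ng=\int_PW_g(b,\cdot)\,d\mu(b).
\end{equation}
The linear maps $g\mapsto W_g$ and $g\mapsto\Phi_g$ preserve non-negativity and send $1$ to $1$.
\end{lemma}

\begin{proof}
The averages on the left and the integral on the right are linear contractions in $g$. It is therefore enough to treat eigenfunctions of $T$, and functions orthogonal to all eigenfunctions. If $Tg=e(\theta)g$, then $W_g(b,c)=e_\theta(b)g(c)$ and both sides equal $g\int_Pe_\theta\,d\mu$. If $g$ is orthogonal to all eigenfunctions, then $W_g=0$ and the spectral measure of $g$ has no atoms. By Wiener's lemma,
\[\Big\|\frac1N\sum_{n\in P_N}T^ng\Big\|_2^2\le\frac1{N^2}\sum_{n,n'\in[N]}|\langle T^{n-n'}g,g\rangle|\longrightarrow0.\]
This proves \eqref{e:cross}.

Clearly $W_1=1$ and $\Phi_1=1$. If $g\ge0$, then \eqref{e:cross} shows that $W_g$ has non-negative integral over every product of internal sets. Since $W_g$ is product measurable, $W_g\ge0$. Now define $\pi:\Omega\to K$ by $\pi(n)(\theta)=e_\theta(n)$. It preserves measure, because $\int e_\theta\,d\mu=0$ for $\theta\ne0$. Hence $(b,c)\mapsto(\pi(b)\pi(c),c)$ pushes $\mu\times\mu$ to $dz\times\mu$. As $W_g(b,c)=\Phi_g(\pi(b)\pi(c),c)$, we get $\Phi_g\ge0$.
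\end{proof}

\begin{lemma}\label{l:identity}
For $g,g',h\in L^\infty(\Omega)$ we have
\[\int_\Delta W_g(c,b)\,W_{g'}(b,c)\,h(b+c)\,d\mu_2=S(g,g',h)=S\big(\E(g\mid\cZ),\E(g'\mid\cZ),h\big).\]
\end{lemma}

\begin{proof}
We claim that the first two expressions are both equal to
\begin{equation}\label{e:series}
\sum_{\theta,\theta'}\Lambda(g_\theta,g'_{\theta'},h_{-\theta-\theta'}),
\end{equation}
understood as the limit of the sums over $\Theta\times\Theta$ as the finite set $\Theta\subset\T$ increases. The series defining $W_g,W_{g'},\Phi_g,\Phi_{g'}$ converge in $L^2$, while $h$ and $\Phi_h$ are bounded. We may therefore expand these four series and compute term by term.

In the first expression, the term indexed by $(\theta,\theta')$ is $\Lambda(g_\theta,g'_{\theta'},he_{\theta+\theta'})$. Substituting $b+1$ for $b$ shows that $\Lambda$ is unchanged when $T$ is applied to its first and third arguments, and $Tg_\theta=g_\theta$. By the mean ergodic theorem we may replace the third argument by $\E(he_{\theta+\theta'}\mid\cI)=h_{-\theta-\theta'}$. The second expression gives the same term, since $\int_Kz(\theta+\theta')\Phi_h^z\,dz=h_{-\theta-\theta'}$. This proves the claim.

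The orthogonal complement of $L^2(\cZ)$ is closed, and is preserved by $T$ and by multiplication by $\overline{e_\theta}$. So if $g$ lies in it then, by the mean ergodic theorem, so does every $g_\theta$, and \eqref{e:series} vanishes by Lemma \ref{l:fourier}. The same holds for $g'$. The last equality follows by linearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
Write $W=W_{1_A}$. The function $F$ is an $L^2$ limit of linear combinations of the $e_\xi$, and $e_\xi(b+c)=e_\xi(b)e_\xi(c)$ on $\Delta$. Also, $\Delta$ agrees up to a null set with the set on which $\lim_\omega b_N/N+\lim_\omega c_N/N\le1$. Hence $1_\Delta(b,c)F(b+c)$ agrees $\mu_2$-almost everywhere with a product measurable function $W_0\geq 0$.

Since $F\ge\eta f$, Lemmas \ref{l:cross} and \ref{l:identity} give
\[\int_{\{W_0\ge\eta\}}W(c,b)W(b,c)\,d\mu\,d\mu=S(F,F,f)\ge\eta^2S(f,f,f)>0.\]
Thus the product measurable set
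\[G:=\{(b,c):W_0(b,c)\ge\eta,\ W(b,c)>0,\ W(c,b)>0\}\]
has positive measure.

For finite sets $B_0,C_0\subset\N$ put $U=\{b\in\N:b+C_0\subset A\}$ and $V=\{c\in\N:B_0+c\subset A\}$. Call the pair $(B_0,C_0)$ \emph{extendable} if $B_0+C_0\subset A$ and $G\cap(U\times V)$ has positive measure. We have just shown that $(\emptyset,\emptyset)$ is extendable.

\begin{lemma}\label{l:extend}
Let $(B_0,C_0)$ be extendable and let $0<\lambda<1/\log(1/\eta)$. There are arbitrarily large $N$ for which one can find $B_1,C_1\subset[N]$, each of size at least $\lambda\log N$, such that $(B_0\cup B_1,C_0\cup C_1)$ is extendable.
\end{lemma}

\begin{proof}
Fix $0<\eta'<\eta$ with $\lambda<1/\log(1/\eta')$. Choose $\kappa>0$ so that
\[G_\kappa:=\{(b,c)\in G\cap(U\times V):W(b,c)\ge\kappa,\ W(c,b)\ge\kappa\}\]
has positive measure, and then $0<\eps<1/11$ so that $\eta(1-4\eps/\kappa^2)>\eta'$. The set $G_\kappa$ can be approximated in measure by finite disjoint unions of products of internal sets. So there are internal sets $P,Q$ of positive measure, with $P_N\subset U$ and $Q_N\subset V$, such that $G_\kappa$ contains all but a proportion $\eps$ of $P\times Q$. For $b,c\in\Omega$ define the finite sets
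\[P_N(c):=\{n\in P_N:T^nc\in A\},\qquad Q_N(b):=\{n\in Q_N:T^nb\in A\}.\]
We claim that the following hold for $\omega$-almost all $N$.
\begin{enumerate}
\item[(a)] If $P'\subset P_N$ and $Q'\subset Q_N$ have relative size at least $\kappa/2$, then at least $\eta'|P'||Q'|$ of the pairs in $P'\times Q'$ have their sum in $A$.
\item[(b)] We have $|P_N(c)|\ge\kappa|P_N|/2$ for all but a proportion $5\eps$ of $c\in Q$, and $|Q_N(b)|\ge\kappa|Q_N|/2$ for all but a proportion $5\eps$ of $b\in P$.
\end{enumerate}

If (a) failed, the counterexamples would define internal sets $P'\subset P$ and $Q'\subset Q$, of relative measure at least $\kappa/2$, with $\Lambda(1_{P'},1_{Q'},1_A)\le\eta'\mu(P')\mu(Q')$. But by Lemma \ref{l:fourier},
\[\Lambda(1_{P'},1_{Q'},1_A)=\int_{P'\times Q'}W_0\ge\eta\big(\mu(P')\mu(Q')-\eps\mu(P)\mu(Q)\big)>\eta'\mu(P')\mu(Q').\]
For (b), Markov's inequality shows that $\int_PW(b,c)\,d\mu(b)\ge\frac34\kappa\mu(P)$ for all but a proportion $4\eps$ of $c\in Q$. By \eqref{e:cross}, the function $|P_N(c)|/N$ of $c$ converges in measure to this integral as $N\to\omega$. This gives the first half of (b). The second half follows in the same way from $W(c,b)\ge\kappa$.

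Fix a large $N$ for which (a) and (b) hold, with $|P_N|\ge\mu(P)N/2$ and $|Q_N|\ge\mu(Q)N/2$. As $11\eps<1$, both inequalities in (b) hold on a subset of $G_\kappa\cap(P\times Q)$ of positive measure. The pair $(P_N(c),Q_N(b))$ has only finitely many possible values, so it takes a constant value $(P',Q')$ on a further subset $G'$ of positive measure. By (a) and Lemma \ref{l:kst}, there are $B_1\subset P'$ and $C_1\subset Q'$ of size at least $\lambda\log N$ with $B_1+C_1\subset A$.

Since $B_1\subset U$ and $C_1\subset V$, we have $(B_0\cup B_1)+(C_0\cup C_1)\subset A$. Almost every $(b,c)\in G'$ satisfies $b+(C_0\cup C_1)\subset A$ and $(B_0\cup B_1)+c\subset A$. As $G'\subset G$, the new pair is extendable.
\end{proof}

Starting from $(\emptyset,\emptyset)$, apply Lemma \ref{l:extend} repeatedly, with $\lambda$ increasing to $1/\log(1/\eta)$ and $N$ tending to infinity. The unions $B$ and $C$ of the resulting sets satisfy $B+C\subset A$ and $\gr(B,C)\ge1/\log(1/\eta)$.
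\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:density}(i)}\label{s:pos}

For an indicator function $f$ write $E_f^z=\{n:\Phi_f^z(n)>0\}$. By Lemma \ref{l:cross} we have $0\le\Phi_f\le1$. To show that $S(f,f,f)>0$ it is enough to show that $\Lambda(E_f^z)>0$ for a set of $z$ of positive measure.

\begin{proof}[Proof of Theorem \ref{t:main}]
Take any $\omega$. Let $F_i=\E(1_{A_i}\mid\cZ)$, and let $f_i$ be the indicator function of $\{F_i\ge1/r\}$. Then $\sum_iF_i\ge1$, so $\sum_if_i\ge1$, and so $\sum_i\Phi_{f_i}\ge1$. For almost every $z$, the sets $E_{f_i}^z$ therefore cover $\Omega$ up to a null set, and Lemma \ref{l:schur}(i) gives an $i$ with $\Lambda(E_{f_i}^z)>0$. Some $i$ occurs for a set of $z$ of positive measure, and Theorem \ref{t:crit} applies to $A_i$ with $\eta=1/r$.

If $A$ meets every interval of $r$ consecutive positive integers, then the sets $A-t$ with $0\le t<r$ cover $\N$. One of them contains a suitable $B+C$, and then $A\supset(B+t)+C$.
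\end{proof}

For logarithmic density we will use the invariance of the sets $E_f^z$, which excludes sum-free sets such as the odd numbers. For $0<y\le1$ let $\Omega_y\subset\Omega$ be given by $n\le yN$, and put $d_y(g)=y^{-1}\int_{\Omega_y}g\,d\mu$. Up to null sets, $\Omega_y$ belongs to both $\cI$ and $\cZ$.

\begin{lemma}\label{l:third}
If $E\in\cI$ and $\limsup_{y\to0}d_y(1_E)>1/3$, then $\Lambda(E)>0$.
\end{lemma}

\begin{proof}
Fix $y\le1/2$ with $\beta:=d_y(1_E)>1/3$, and let $E'=E\cap\Omega_y$. Identify $\Omega$ with the group $\prod_{N\to\omega}\Z/N\Z$. Each $\xi$ in this group gives a character $e_{\xi/N}$, and these characters are orthonormal. Let $\Gamma$ be the countable group generated by $1$ and by those $\xi$ for which $\langle1_{E'},e_{\xi/N}\rangle\ne0$.

Since $E'$ is invariant, every $\xi\in\Gamma$ is represented by integers $\xi_N$ with $\lim_\omega\xi_N/N=0$. If $q\xi=m$ for some $q\in\N$ and $m\in\Z$, it follows that $q\xi_N=m$ for $\omega$-almost all $N$, so that $\xi\in\Z$. Thus $\Gamma/\Z$ is torsion-free. Let $Z$ be the compact dual of $\Gamma$, and let $Z_0$ be the annihilator of $\Z$. Then $Z_0$ is connected and $Z/Z_0=\T$. The natural homomorphism $\tau:\Omega\to Z$ preserves measure, and $\tau(n)$ lies in the coset of $Z_0$ indexed by $\lim_\omega n_N/N$.

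Write $\E(1_{E'}\mid\tau)=u\circ\tau$ with $u:Z\to[0,1]$, and let $v(w)=\int_Zu(p)u(p+w)\,dp$, a continuous function on $Z$. The function $1_{E'}-u\circ\tau$ is orthogonal to every $e_{\xi/N}$. Sums of elements of $\Omega_{1/2}$ do not wrap around, so for every $y'\le1/2$ the cyclic form of Lemma \ref{l:fourier} gives
\begin{equation}\label{e:auto}
\Lambda(E)\ge\Lambda(1_{E'},1_{E\cap\Omega_{y'}},1_{E'})=\int_{E\cap\Omega_{y'}}v\circ\tau\,d\mu.
\end{equation}

For $w\in Z_0$ we have $v(w)=\int_\T v_x(w)\,dx$, where $v_x$ is the autocorrelation of the restriction of $u$ to the coset $x$. For a set of $x$ of positive measure this restriction has mean at least $\beta$, and so is positive on a set of measure at least $\beta$. For such $x$, Theorem \ref{t:kneser} shows that $v_x$ is positive on a subset of $Z_0$ of measure at least $\min(1,2\beta)>2/3$. By Fubini's theorem, almost every $v_x$ vanishes almost everywhere on $Z_0\cap\{v=0\}$. This last set therefore has measure less than $1/3$ in $Z_0$.

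The image under $\tau$ of normalised measure on $\Omega_{y'}$ is $Z_0$-invariant and is carried by the cosets indexed by $[0,y']$. So it converges weakly to Haar measure on $Z_0$ as $y'\to0$. Since $\{v=0\}$ is closed, $v\circ\tau$ vanishes on less than a third of $\Omega_{y'}$ for all small $y'$. Choosing such a $y'$ with $d_{y'}(1_E)>1/3$ makes \eqref{e:auto} positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:density}(i)]
We use the notation of Theorem \ref{t:crit}, noting that $f\ge F-\eta$.

Suppose that $A$ has upper density $\alpha>1/2$. Choose $\omega$ so that $\mu(A)=\alpha$, and take $\eta<\alpha-1/2$. Then $\iint\Phi_f=\int f>1/2$. So $\mu(E_f^z)>1/2$ for a set of $z$ of positive measure, and Lemma \ref{l:schur}(ii) gives $S(f,f,f)>0$.

Suppose instead that the upper logarithmic density of $A$ exceeds some $\beta>1/3$. Put $D(s)=e^{-s}|A\cap[1,e^s]|$. By partial summation, $\int_0^X(D(s)-\beta)\,ds$ is unbounded above as a function of $X$. So there are arbitrarily large $X$ at which it is at least as large as all of its earlier values. For these $X$,
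\[\int_{X-L}^XD(s)\,ds\ge\beta L\qquad(0\le L\le X).\]
Let $\omega$ contain the set of the corresponding integers $\lfloor e^X\rfloor$. The monotone functions $y\mapsto|A\cap[1,yN]|/N$ converge along $\omega$ to the continuous function $y\,d_y(1_A)$, and hence converge uniformly on $(0,1]$. Therefore $\int_0^Ld_{e^{-s}}(1_A)\,ds\ge\beta L$ for every $L$, and so $\limsup_{y\to0}d_y(1_A)\ge\beta$.

Take $\eta<\beta-1/3$. Since $\Omega_y$ belongs to $\cI$ and to $\cZ$,
\[\int_Kd_y(\Phi_f^z)\,dz=d_y(f)\ge d_y(F)-\eta=d_y(1_A)-\eta.\]
By the reverse Fatou lemma, applied along a suitable sequence of $y$, there is a set of $z$ of positive measure for which $E_f^z$ satisfies the hypotheses of Lemma \ref{l:third}. Again $S(f,f,f)>0$. In both cases Theorem \ref{t:crit} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{t:density}(ii) and \ref{t:sym}}\label{s:neg}

Fix a rate $H$. Let $L_1=1$, and choose integers $L_{j+1}\ge(4L_j)^{j+1}$ so that $H(n)\ge3L_j$ for all $n\ge L_{j+1}/3$. In particular $L_j\ge4^j$ for $j\ge2$. The \emph{level} $\ell(n)$ of $n\in\N$ is the $j$ for which $L_j\le n<L_{j+1}$.

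\begin{lemma}\label{l:levels}
Let $N$ be large and let $j=\ell(3N)$. Every integer in $[L_{j-1},3N]$ has level $j-1$ or $j$. Every set with at least $H(N)$ elements in $[N]$ has more than $2^j$ elements in $(2L_{j-1},N]$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, $N\ge L_j/3$, so $H(N)-2L_{j-1}\ge L_{j-1}>2^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:density}(ii)]
Suppose that $B+C\subset A$ and that $m_{B,C}(N)\ge H(N)$ infinitely often. Let $b_1=\min B$, $c_1=\min C$ and $k=b_1+c_1$. For each large such $N$, take $b\in B$ and $c\in C$ in the interval $(2L_{j-1},N]$ of Lemma \ref{l:levels}, and put $x=b+c_1$, $y=b_1+c$ and $w=b+c$. We obtain $x,y,w\in A$, with $i=\ell(w)$ arbitrarily large, such that
\begin{equation}\label{e:triple}
x+y-w=k,\qquad \ell(x),\ell(y)\in\{i-1,i\}.
\end{equation}
We give three sets in which \eqref{e:triple} is impossible when $k$ is fixed and $i$ is large.

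First let $A$ be the union of the intervals $[L_j,2L_j-j]$ over even $j$, which is essentially the example of \cite[Remark 4.1]{MV26}. It has upper density $1/2$. Here $x,y,w$ all have level $i$, and so $k\ge i$.

Next let $A$ consist of those $n$ of even level $j$ for which $n/2^j\in(\frac13+\frac1j,\frac23-\frac1j)\pmod1$. (An interval whose endpoints are in the wrong order is empty.) Since $2^j=o(L_j)$ and $\log L_j=o(\log L_{j+1})$, this set has upper logarithmic density $1/3$. Again $x,y,w$ have level $i$, and so $\|k/2^i\|\ge3/i$, which is false for large $i$.

Finally let $\theta_j=(-2)^{-j}$, and let $A$ consist of those $n$, of any level $j$, for which
\[\theta_jn\in\Big(\frac13+\frac1j,\ \frac12-\frac1j\Big)\pmod1.\]
On level $j$ this set has period $2^j=o(L_j)$ and density $1/6+O(1/j)$, so it has natural density $1/6$. Note that $\theta_{i-1}=-2\theta_i$. Up to exchanging $x$ and $y$ there are three cases, and modulo $1$ we have
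\begin{align*}
\theta_ik&=\theta_ix+\theta_iy-\theta_iw\in(\tfrac16,\tfrac23)&&\text{if }\ell(x)=\ell(y)=i,\\
\theta_{i-1}k&=\theta_{i-1}x-2\theta_iy+2\theta_iw\in(\tfrac1i,\tfrac56)&&\text{if }\ell(x)=i-1,\ \ell(y)=i,\\
\theta_{i-1}k&=\theta_{i-1}x+\theta_{i-1}y+2\theta_iw\in(\tfrac43,2-\tfrac1i)&&\text{if }\ell(x)=\ell(y)=i-1.
\end{align*}
For large $i$, each of these contradicts $|\theta_ik|\le|\theta_{i-1}k|=2^{1-i}k$.
\end{proof}

We pass from colourings to syndetic sets as follows. Given $\chi:\N\to\{0,\dots,r-1\}$, let
\[A_\chi:=\{rn+\chi(n):n\in\N\}.\]
This set is syndetic. Suppose that $t$ is fixed, that $b$ and $c$ each range over a single residue class modulo $r$, and that $b+c+t\in A_\chi$. Then the numbers $\lfloor b/r\rfloor+\lfloor c/r\rfloor+t'$ all have the same colour, where the integer $t'$ depends only on $t$ and the two classes.

\begin{lemma}\label{l:circle}
There is a $7$-colouring $\phi$ of $\T$ such that $\phi(x)=\phi(y)$ implies $\|x\|\le4\|y-2x\|$.
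\end{lemma}

\begin{proof}
Divide $(1/4,3/4)$ into four arcs of length $1/8$, each with its own colour. If $x$ and $y$ lie in the same arc, then $\|y-2x\|\ge\|x\|-1/8\ge\|x\|/2$. Use three further colours for $0<\|x\|\le1/4$, according to $\lfloor\log_{3/2}\|x\|\rfloor$ modulo $3$, and give $0$ any one of them. If $x\neq0$ and $y$ share one of these colours, then $\|y\|<\frac32\|x\|$ or $\|y\|>\frac94\|x\|$. As $\|2x\|=2\|x\|$, we get $\|y-2x\|\ge\|x\|/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sym}]
For $n$ of level $j$, let $\rho(n)$ be the residue of $n$ modulo $2^j$ in $(-2^{j-1},2^{j-1}]$. Define $\psi:\Z\to\{0,1\}$ by
\[\psi(n)=0\quad(n<L_2),\qquad\psi(n)=1-\psi(\rho(n))\quad(n\ge L_2).\]
This is a valid recursion, because $\rho(n)<n$ for $n\ge L_2$. Colour $\N$ with $28$ colours by
\[\chi(n):=\big(\ell(n)\bmod2,\ \phi(n/2^{\ell(n)}),\ \psi(n)\big).\]
We claim that if $B\oplus B+t$ is monochromatic then $|B\cap[N]|<H(N)$ for all large $N$. The theorem follows by constructing $\chi$ for the rate $H/29$ and taking $A=A_\chi$. Indeed, if $|B\cap[N]|\ge H(N)$ infinitely often, then some residue class modulo $28$ infinitely often contains $H(N)/28$ elements of $B\cap[N]$, and we apply the claim to the positive integers $\lfloor b/28\rfloor$ with $b\in B$ in this class.

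Suppose that the claim fails for some $B$ and $t$, and let $b=\min B$. Take a large $N$ with $|B\cap[N]|\ge H(N)$, and let $j=\ell(3N)$. By Lemma \ref{l:levels} there are distinct $c,c'\in B\cap(2L_{j-1},N]$ with $c\equiv c'\pmod{2^j}$. The numbers
\[x=c+b+t,\qquad y=c+c'+t\]
lie in $[L_{j-1},3N]$ and have the same colour, so they have the same level $i\in\{j-1,j\}$. Moreover $y-2x\equiv-(2b+t)\pmod{2^i}$, and so Lemma \ref{l:circle} gives $|\rho(x)|\le4|2b+t|$. Thus $s=\rho(x)-b-t$ is bounded independently of $N$, and
\begin{equation}\label{e:pair}
c\equiv c'\equiv s\pmod{2^i},\qquad\ell(c+b+t)=\ell(c+c'+t)=i.
\end{equation}
We may restrict to an infinite set of $N$ for which $s$ is constant. Put $u=2s+t$.

Fix one such $N$, large in terms of $s$ and $t$. By \eqref{e:pair} we have $\rho(y)=u$, so $\psi$ takes the value $1-\psi(u)$ on all of $B\oplus B+t$. The number $v=c+s+t$ lies in $[L_{j-1},y]$, so its level is between $j-1$ and $i$. It is congruent to $u$ modulo $2^i$. Hence $\rho(v)=u$ and $\psi(v)=1-\psi(u)$.

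Now take a much larger $N$, giving elements $d,d'$ and a level $i'$ as in \eqref{e:pair}, with $d,d'>c$ and $2^{i'-1}>v$. The element $d+c+t$ of $B\oplus B+t$ lies between $d+b+t$ and $d+d'+t$, so it has level $i'$. Therefore $\rho(d+c+t)=v$, and
\[\psi(d+c+t)=1-\psi(v)=\psi(u).\]
This is a contradiction.
\end{proof}

It remains to show that Theorem \ref{t:main} is sharp. This is the only place where we use Theorem \ref{t:random}.

\begin{prop}\label{p:sharp}
For every $r\ge2$ there is an $r$-colouring of $\N$ in which every monochromatic sumset has $\gr(B,C)\le16/\log r$. There is also a set containing one of $2n,2n+1$ for every $n\in\N$ in which every sumset has $m_{B,C}(N)=O(\log N)$.
\end{prop}

\begin{proof}
Let $M_j=2^{2^j}$. Apply Theorem \ref{t:random} to each class of a random $r$-colouring. For large $j$ this gives a colouring of $[M_j]$ with no monochromatic sumset whose summands both have size at least $4\log M_j/\log r$. Let $\chi$ agree with this colouring on $(M_{j-1},M_j]$, and colour the finitely many remaining integers arbitrarily.

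Suppose that $\{b_1<\dots<b_k\}+\{c_1<\dots<c_k\}$ is monochromatic, with both summands in $[N]$. Let $I_j$ be the set of $i$ with $b_i+c_i\in(M_{j-1},M_j]$. If $i,i'\in I_j$, then $b_i+c_{i'}$ lies between $b_i+c_i$ and $b_{i'}+c_{i'}$, and so lies in the same interval. Hence $|I_j|\le4\log M_j/\log r$ for large $j$. Since $I_j$ is empty unless $M_j<4N^2$, summing a geometric series gives $k\le16\log N/\log r+O_r(1)$.

For the second statement take $A_\chi$ with $r=2$, and pass to the larger parity class in each of $B\cap[N]$ and $C\cap[N]$.
\end{proof}

\appendix
\section{Results from additive and extremal combinatorics}

The results below are known. We state them in the forms used above, and include the deductions where they are short.

\begin{lemma}[Fourier control]\label{l:fourier}
Let $f,g,h\in L^\infty(\Omega)$. If one of them is orthogonal to every $e_\xi$, then $\Lambda(f,g,h)=0$. If one of them is orthogonal to $e_{\xi/N}$ for every integer sequence $\xi$, then the integral of $f(b)g(c)h(b+c\bmod N)$ over $\Omega^2$ vanishes.
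\end{lemma}

\begin{proof}
Represent the functions by uniformly bounded $f_N,g_N,h_N$, and suppose for example that the hypothesis holds for $f$. Choosing a maximising frequency for each $N$ shows that $N^{-1}\sup_\theta|\sum_nf_N(n)e(\theta n)|\to0$ along $\omega$. By Fourier inversion, Cauchy--Schwarz and Parseval's identity, this quantity bounds $N^{-2}|\sum_{b+c\le N}f_N(b)g_N(c)h_N(b+c)|$ up to a constant. The argument in $\Z/N\Z$ is the same.
\end{proof}

\begin{lemma}[Counting Schur triples, cf.\ \cite{FGR88}]\label{l:schur}
\begin{enumerate}
\item[(i)] If measurable sets $E_1,\dots,E_r$ cover $\Omega$ up to a null set, then $\Lambda(E_i)>0$ for some $i$.
\item[(ii)] If $\mu(E)>1/2$, then $\Lambda(E)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the sets are internal, and in (i) that they cover $\Omega$ exactly. Given an $r$-colouring of $[N]$, give each pair $x<y$ in $[N]$ the colour of $y-x$. Ramsey's theorem and averaging produce $\gg_rN^3$ monochromatic triangles. Each of these gives a monochromatic triple $(b,c,b+c)$, and each triple arises at most $N$ times. This proves (i). If $E_N\subset[N]$ has at least $(1/2+\delta)N$ elements, then its $j$th largest element has at least $2\delta N-2j$ representations as $b+c$ with $b,c\in E_N$. Summing over $j\le\delta N$ proves (ii).
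\end{proof}

\begin{lemma}[K\H{o}v\'ari--S\'os--Tur\'an \cite{KST54}]\label{l:kst}
Let $0<\eta<1$, $0<\lambda<1/\log(1/\eta)$ and $\delta>0$, and let $N$ be large in terms of these. A bipartite graph of density at least $\eta$, whose parts $P,Q$ have size at least $\delta N$, contains a complete bipartite graph with $k=\lceil\lambda\log N\rceil$ vertices on each side.
\end{lemma}

\begin{proof}
By convexity, the mean number of common neighbours of a $k$-subset of $P$ is at least $|Q|\binom{\eta|P|}k/\binom{|P|}k\ge|Q|(\eta-k/|P|)^k$. This is at least $N^{1-\lambda\log(1/\eta)-o(1)}$, which exceeds $k$.
\end{proof}

\begin{thm}[Kneser's inequality \cite{K56}]\label{t:kneser}
Let $X$ and $Y$ be sets of positive measure in a compact connected abelian group with Haar probability measure $m$. Then $m\{1_X*1_Y>0\}\ge\min(1,m(X)+m(Y))$.
\end{thm}

For this formulation in terms of convolutions, see \cite[Section 1]{T18}. We quote the last result from the discussion following \cite[Theorem 1.8]{MV26}, where its source is given.

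\begin{thm}[Sumsets in random sets]\label{t:random}
Fix $0<\delta<1$. With probability tending to $1$ as $M\to\infty$, a random subset of $[M]$ of density $\delta$ contains no sumset $B+C$ with $|B|,|C|\ge(3+o(1))\log M/\log(1/\delta)$.
\end{thm}

\begin{thebibliography}{99}

\bibitem{DGJLLM15} M.~Di Nasso, I.~Goldbring, R.~Jin, S.~Leth, M.~Lupini and K.~Mahlburg, \emph{On a sumset conjecture of Erd\H{o}s}, Canad. J. Math. \textbf{67} (2015), 795--809.

\bibitem{ES12} G.~Elek and B.~Szegedy, \emph{A measure-theoretic approach to the theory of dense hypergraphs}, Adv. Math. \textbf{231} (2012), 1731--1772.

\bibitem{E65} P.~Erd\H{o}s, \emph{Extremal problems in number theory}, Proc. Sympos. Pure Math., vol.~VIII, Amer. Math. Soc., 1965, 181--189.

\bibitem{EG91} P.~Erd\H{o}s and F.~Galvin, \emph{Some Ramsey-type theorems}, Discrete Math. \textbf{87} (1991), 261--269.

\bibitem{FGR88} P.~Frankl, R.~L.~Graham and V.~R\"odl, \emph{Quantitative theorems for regular systems of equations}, J. Combin. Theory Ser. A \textbf{47} (1988), 246--261.

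\bibitem{Hi79} N.~Hindman, \emph{Partitions and sums of integers with repetition}, J. Combin. Theory Ser. A \textbf{27} (1979), 19--32.

\bibitem{H19} B.~Host, \emph{A short proof of a conjecture of Erd\H{o}s proved by Moreira, Richter and Robertson}, Discrete Anal. (2019), Paper No.~19.

\bibitem{K56} M.~Kneser, \emph{Summenmengen in lokalkompakten abelschen Gruppen}, Math. Z. \textbf{66} (1956), 88--110.

\bibitem{KST54} T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an, \emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{KMRR24} B.~Kra, J.~Moreira, F.~K.~Richter and D.~Robertson, \emph{A proof of Erd\H{o}s's $B+B+t$ conjecture}, Commun. Amer. Math. Soc. \textbf{4} (2024), 480--494.

\bibitem{KMRR25} B.~Kra, J.~Moreira, F.~K.~Richter and D.~Robertson, \emph{Problems on infinite sumset configurations in the integers and beyond}, Bull. Amer. Math. Soc. \textbf{62} (2025).

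\bibitem{MRR19} J.~Moreira, F.~K.~Richter and D.~Robertson, \emph{A proof of a sumset conjecture of Erd\H{o}s}, Ann. of Math. (2) \textbf{189} (2019), 605--652.

\bibitem{MV26} J.~Moreira and L.~Versteegen, \emph{Growth rates for infinite sumsets in sets with positive density}, arXiv:2612.30790 (2026).

\bibitem{S18} B.~Szegedy, \emph{Limits of functions on groups}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8135--8153.

\bibitem{T18} T.~Tao, \emph{An inverse theorem for an inequality of Kneser}, Proc. Steklov Inst. Math. \textbf{303} (2018), 193--219.

\end{thebibliography}

\end{document}
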